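\documentclass{amsart}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Scomp}{\widehat{\S}}
\newcommand{\Ccomp}{\widehat{\C}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The phase transition for Carleman-Sobolev classes]{A short proof of the phase transition for Carleman-Sobolev classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Behm and Wennman on Carleman-Sobolev classes with exponent $0<p<1$ and weights $M_k\geq1$. Under a growth condition on the derivatives of the test functions, the completion embeds canonically into $C^\infty(\R)$ if and only if $\sum(1-p)^k\log M_k$ converges. If the series diverges, or if the growth condition is omitted, the completion contains a canonical copy of $L^p$. All the converse statements come from one mollifier with explicit parameters. The proof needs none of the regularity assumptions that earlier work places on the weights.
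\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The aim of this note is to prove, in a few steps, the criterion which decides whether a Sobolev space of infinite order with exponent $0<p<1$ consists of smooth functions. In finite order the completions are degenerate. Starting from an example of Douady, Peetre \cite{Peetre} found that completing the smooth functions in the $W^{k,p}$ quasi-norm destroys the link between a function and its derivatives.

Behm and Wennman \cite{BW} brought in a weight sequence $\M=(M_k)_{k\geq0}$, as in the theory of Carleman classes, and studied the quasi-norm
$$
\nm{f}_\M=\sup_{k\geq0}\frac{\nm{f^{(k)}}_p}{M_k}.
$$
Put $q=1-p$. Let $\C$ be the class of smooth functions of finite quasi-norm, and let $\S$ be the subclass on which $\limsup_k\nm{f^{(k)}}_\infty^{q^k}\leq1$. They proved three theorems about the completions $\Ccomp$ and $\Scomp$, the first two governed by the product
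$$
\mu_\M=\prod_{k\geq0}M_k^{pq^{k-1}}.
$$
If $\mu_\M<\infty$, then $\Scomp$ embeds into $C^\infty(\R)$ \cite[Theorem~2.1]{BW}; this rests on an inequality of Hedenmalm. If $\mu_\M=\infty$ and $\M$ is sufficiently regular, then $\nm{\cdot}_\M$ does not even control the supremum norm on $\S$ \cite[Theorem~3.3]{BW}. Finally, $L^p$ embeds into $\Ccomp$ for every $\M$ \cite[Theorem~3.6]{BW}. Regularity here means that either $\liminf q^k\log M_k>0$, or else $\log M_k$ is increasing, convex, $o(q^{-k})$ and of faster than polynomial growth.

The divergent case was taken further by Wennman \cite{W} and by Hedenmalm and Wennman \cite{HW}, who split off $L^p$ as a direct summand of $\Scomp$. Their tool is a mollifier of integral one and arbitrarily small quasi-norm, called \emph{invisible} in \cite{HW}. Both papers keep regularity assumptions, in weaker forms, and \cite{W} leaves open how much regularity is really needed.

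We prove the three theorems of \cite{BW} for all weights $M_k\geq1$. The simplification lies in the converse results, which take up most of that paper. There, the second theorem needs a description of the derivatives of certain splines, a reduction to a regular minorant of $\M$, and the construction of a double sequence of parameters. The third theorem needs a separate mollifier, and in \cite{W} a further change of weight is made to obtain an invisible mollifier in $\S$. We replace all of this by a crude estimate for infinite convolutions and the formula
$$
s_k=Tq^{-k}\prod_{j<k}\Bigl(1-\frac{b_j}{T}\Bigr),\qquad b_j=\min\{1,\,pq^j\log M_j\},
$$
where $T$ is a large constant. The convolution of boxes of widths $2^{1/p}e^{s_k-s_{k+1}}$ is an invisible mollifier for every $\M$. It lies in $\S$ when $\mu_\M=\infty$, because the product then tends to zero.

The other ingredients are known, and we reprove them. The embedding theorem is Hedenmalm's argument, condensed into one monotonicity statement. Infinite convolutions of boxes are classical \cite[Theorem~1.3.5]{Hormander}. Their use in this problem is due to \cite{BW}, as is the idea of prescribing the widths through a quantity like $q^ks_k$. The passage from mollifiers to a copy of $L^p$ follows \cite{Peetre,BW,W}.

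Section~1 fixes the notation. Section~2 treats the case $\mu_\M<\infty$. In Section~3 we build the mollifier and deduce both converse theorems. Section~4 covers the circle, and Section~5 contains some closing comments.

\section{Definitions and notation}

Throughout, $0<p<1$ and $q=1-p$, and $\M=(M_k)_{k\geq0}$ is an arbitrary sequence of real numbers $M_k\geq1$. The quantities $\nm{\cdot}_\M$ and $\mu_\M$ are as in the introduction. Since $|x+y|^p\leq|x|^p+|y|^p$, both $\nm{\cdot}_p^p$ and $\nm{\cdot}_\M^p$ are subadditive.

\begin{definition}
Following the terminology of \cite{HW}, we call $f\in C^\infty(\R)$ \emph{tame} if
$$
\limsup_{k\to\infty}\nm{f^{(k)}}_\infty^{q^k}\leq1.
$$
We set $\C=\{f\in C^\infty(\R):\nm{f}_\M<\infty\}$ and $\S=\{f\in\C: f\text{ is tame}\}$. Their completions in the metric $\nm{f-g}_\M^p$ are written $\Ccomp$ and $\Scomp$.
\end{definition}

As $c^{q^k}\to1$ for every $c>0$, the tame functions form a vector space. We write $\N=(M_{k+1})_{k\geq0}$ for the shifted weight. Then $\mu_\N=\infty$ if and only if $\mu_\M=\infty$, and
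\begin{equation}\label{split}
\nm{f}_\M=\max\bigl\{\nm{f}_p/M_0,\ \nm{f'}_\N\bigr\}.
\end{equation}

\section{The embedding of $\Scomp$ into $C^\infty$}

In this section $\mu_\M<\infty$, so that the tails $\mu_k=\prod_{j>k}M_j^{pq^{j-1}}$ satisfy $\mu_k\leq\mu_\M$ and $\mu_k\to1$.

\begin{theorem}\label{smooth}
If $\mu_\M<\infty$, then $\S$ is complete, and the inclusion of $\Scomp=\S$ in $C^\infty(\R)$ is continuous, even for uniform convergence of each derivative on $\R$.
\end{theorem}

The completeness of $\S$ was observed in \cite{HW} for logarithmically convex weights. The theorem follows from Hedenmalm's inequality, which we prove for all derivatives at once.

\begin{proposition}[Hedenmalm; see {\cite[Section~2]{BW}}]\label{sup}
For $f\in\S$ and $k\geq0$,
$$
\nm{f^{(k)}}_\infty\leq\mu_k^{1/q^k}\nm{f}_\M.
$$
\end{proposition}

\begin{proof}
By homogeneity we may take $\nm{f}_\M=1$. Since $f^{(k)}\in L^p(\R)$, we have $\inf|f^{(k)}|=0$, and hence
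\begin{equation}\label{step}
\nm{f^{(k)}}_\infty\leq\int|f^{(k+1)}|\leq M_{k+1}^p\nm{f^{(k+1)}}_\infty^q.
\end{equation}
Raised to the power $q^k$, this says that the sequence $\nm{f^{(k)}}_\infty^{q^k}/\mu_k$, with values in $[0,\infty]$, is nondecreasing. Its limit is at most $1$ by tameness, so every term is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Continuity of the inclusion is the content of Proposition~\ref{sup}. A Cauchy sequence $(f_n)$ in $\S$ therefore converges uniformly, with each of its derivatives, to a smooth function $g$. Fatou's lemma, applied to each derivative, gives
$$
\nm{f_n-g}_\M\leq\liminf_{m\to\infty}\nm{f_n-f_m}_\M\to0,\qquad n\to\infty.
$$
Also $\nm{g^{(k)}}_\infty\leq\mu_k^{1/q^k}\sup_n\nm{f_n}_\M$ and $\mu_k\to1$, so $g$ is tame. Thus $g\in\S$ and $f_n\to g$ in $\S$.
\end{proof}

\section{The converse theorems for $\Scomp$ and $\Ccomp$}

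We now show that both hypotheses behind Theorem~\ref{smooth}, the finiteness of $\mu_\M$ and tameness, are needed. One construction serves for both.

\subsection{Construction of the mollifier}

By a \emph{mollifier} we mean a compactly supported smooth function $u\geq0$ with $\int u=1$.

\begin{lemma}\label{boxes}
Suppose that $0<a_{k+1}\leq a_k/2$ for all $k\geq0$. Then there is a mollifier $u$, supported in $[0,2a_0]$, such that
$$
\nm{u^{(k)}}_\infty\leq\frac{2^k}{a_0\cdots a_k},\qquad
\nm{u^{(k)}}_p^p\leq\frac{2^{k+1}a_k}{(a_0\cdots a_k)^p},\qquad k\geq0.
$$
\end{lemma}

\begin{proof}
Let $X_j$ be independent random variables, uniform on $[0,a_j]$. The sum $Y_k=\sum_{j\geq k}X_j=X_k+Y_{k+1}$ takes values in $[0,2a_k]$ and has the density
$$
v_k(x)=\frac1{a_k}\,\mathbb{P}(x-a_k\leq Y_{k+1}\leq x)=\frac1{a_k}\int_{x-a_k}^xv_{k+1}(y)\,dy.
$$
The first expression shows that $0\leq v_k\leq1/a_k$. The second shows that all the $v_k$ are continuous, hence all are $C^1$, and so on, with
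$$
a_kv_k'(x)=v_{k+1}(x)-v_{k+1}(x-a_k).
$$
Take $u=v_0$. Then $a_0\cdots a_{k-1}u^{(k)}$ is a sum of $2^k$ translates of $\pm v_k$. Since $\nm{v_k}_\infty\leq1/a_k$ and $\nm{v_k}_p^p\leq2a_k/a_k^p$, both estimates follow by subadditivity.
\end{proof}

It remains to choose the widths. As motivation, let $s_{k+1}$ stand for $\log\nm{u^{(k)}}_\infty$. Then \eqref{step} becomes $s_k-qs_{k+1}\leq p\log M_k$. We look for a solution of this inequality which starts high, is convex so that the widths decrease, and is $o(q^{-k})$ when $\mu_\M=\infty$.

\begin{proposition}\label{mollifier}
For every $\M$ and every $\epsilon>0$ there is a mollifier $u$ with
$$
\supp u\subset[0,\epsilon],\qquad\nm{u}_\M\leq\epsilon,
$$
which is tame if $\mu_\M=\infty$.
\end{proposition}

\begin{proof}
Let $T\geq2/p^2$, and for $k\geq0$ put
$$
b_k=\min\{1,\,pq^k\log M_k\},\qquad
s_k=Tq^{-k}\prod_{j<k}\Bigl(1-\frac{b_j}T\Bigr),\qquad
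a_k=2^{1/p}e^{s_k-s_{k+1}}.
$$
Since $0\leq b_k\leq1$, we have $0<s_k\leq Tq^{-k}$ and
\begin{equation}\label{ratio}
(1-1/T)s_k\leq qs_{k+1}\leq s_k.
\end{equation}
As $1-1/T\geq q$, it follows that $s_k\geq s_0=T$. Using \eqref{ratio} twice, we get for $k\geq1$
$$
q(s_{k+1}-2s_k+s_{k-1})\geq(1-1/T-2q+q^2)s_k=(p^2-1/T)s_k\geq p^2T-1\geq1.
$$
Hence $a_k\leq a_{k-1}/e$, and Lemma~\ref{boxes} provides a mollifier $u$.

The product of the widths telescopes to $a_0\cdots a_k=2^{(k+1)/p}e^{T-s_{k+1}}$, and
$$
s_k-qs_{k+1}=b_ks_k/T\leq q^{-k}b_k\leq p\log M_k.
$$
The estimates of the lemma therefore give
$$
\nm{u^{(k)}}_\infty\leq e^{s_{k+1}},\qquad
\nm{u^{(k)}}_p^p\leq2^{1/p}e^{-pT}e^{s_k-qs_{k+1}}\leq2^{1/p}e^{-pT}M_k^p.
$$
Moreover $a_0=2^{1/p}e^{(b_0-pT)/q}$. So $\nm{u}_\M\leq\epsilon$ and $2a_0\leq\epsilon$ once $T$ is large enough.

Finally, suppose that $\mu_\M=\infty$, that is, $\sum q^k\log M_k=\infty$. Then $\sum b_k=\infty$, since either $b_k=1$ infinitely often or $b_k=pq^k\log M_k$ eventually. Consequently
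$$
q^k\log\nm{u^{(k)}}_\infty\leq q^ks_{k+1}=\frac Tq\prod_{j\leq k}\Bigl(1-\frac{b_j}T\Bigr)\to0,\qquad k\to\infty,
$$
and $u$ is tame.
\end{proof}

\subsection{The condition $\mu_\M<\infty$ is necessary}

The next statement is \cite[Theorem~3.3]{BW} with its regularity hypotheses removed.

\begin{theorem}\label{sharp}
If $\mu_\M=\infty$, then no constant $C$ satisfies $\nm{f}_\infty\leq C\nm{f}_\M$ for all $f\in\S$. Even the inclusion of $\S$ in the space of distributions is discontinuous.
\end{theorem}

\begin{proof}
The mollifier $u$ of Proposition~\ref{mollifier} belongs to $\S$ and has $\nm{u}_\M\leq\epsilon$. It has integral one and is supported in $[0,\epsilon]$, so $\nm{u}_\infty\geq1/\epsilon$. As $\epsilon\to0$, it tends to $0$ in $\S$ and to the Dirac mass at the origin as a distribution.
\end{proof}

\subsection{Tameness is necessary}

The case $\X=\C$ of the following theorem is \cite[Theorem~3.6]{BW}. The case $\X=\S$ was proved for regular weights in \cite{W,HW}.

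\begin{theorem}\label{Lp}
Let $\X=\C$, or let $\X=\S$ and $\mu_\M=\infty$. For each $f\in L^p(\R)$ there are $f_i\in\X$ with
\begin{equation}\label{adapted}
\nm{f_i-f}_p\to0,\qquad\nm{f_i'}_\N\to0.
\end{equation}
Every such sequence is Cauchy in $\X$, and its limit $\beta f\in\widehat{\X}$ depends only on $f$. The map $\beta$ is linear and $\nm{\beta f}_\M=\nm{f}_p/M_0$, so it is a canonical continuous embedding $L^p(\R)\hookrightarrow\widehat{\X}$.
\end{theorem}

\begin{proof}
Let $g$ be a compactly supported step function, with jumps $c_1,\ldots,c_n$ at the points $x_1,\ldots,x_n$. Take $u$ from Proposition~\ref{mollifier} for the weight $\N$, and set $h=g*u$. Then $|h|\leq\nm{g}_\infty$, and $h=g$ outside the intervals $[x_j,x_j+\epsilon]$. Also $h'=\sum_jc_ju(\cdot-x_j)$. Therefore
$$
\nm{h-g}_p^p\leq n\epsilon\,(2\nm{g}_\infty)^p,\qquad
\nm{h'}_\N^p\leq\epsilon^p\sum_j|c_j|^p.
$$
Since $\nm{h^{(k)}}_\infty\leq\nm{g}_1\nm{u^{(k)}}_\infty$, the function $h$ is tame whenever $u$ is. Thus $h\in\X$ in both cases. Step functions are dense in $L^p$, so choosing first $g$ close to $f$ and then $\epsilon$ small yields \eqref{adapted}.

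By \eqref{split}, a sequence satisfying \eqref{adapted} is Cauchy, two such sequences for the same $f$ differ by a null sequence, and $\nm{f_i}_\M\to\nm{f}_p/M_0$. Linearity holds because \eqref{adapted} is preserved under linear combinations.
\end{proof}

\section{The unit circle}

Define the same classes on $\T=\R/2\pi\mathbb{Z}$. The first assertion below contains \cite[Theorem~4.1]{BW}.

\begin{theorem}
Theorem~\ref{smooth} holds with $\T$ in place of $\R$, and so do Theorems~\ref{sharp} and~\ref{Lp}.
\end{theorem}

\begin{proof}
For $k\geq1$ the function $f^{(k)}$ has mean zero, so its modulus is bounded by its oscillation and \eqref{step} remains true. Proposition~\ref{sup} thus holds for $k\geq1$. For $k=0$ we use instead
$$
\nm{f}_\infty\leq\min|f|+\int_\T|f'|\leq\nm{f}_p+2\pi\nm{f'}_\infty.
$$
The proof of Theorem~\ref{smooth} now applies as written. For $\epsilon<2\pi$ the mollifiers of Proposition~\ref{mollifier} may be viewed as functions on $\T$, and the other two proofs are unchanged.
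\end{proof}

\section{Concluding remarks}

Theorems~\ref{smooth} and~\ref{sharp} show that, for arbitrary weights $M_k\geq1$, the space $\Scomp$ embeds canonically and continuously into $C^\infty(\R)$ exactly when
$$
\sum_{k\geq0}(1-p)^k\log M_k<\infty.
$$
To our knowledge this was previously established only under regularity assumptions. The general case does not reduce to the regular one by passing to a minorant. For instance, let $M_k=\exp(q^{-k})$ when $k$ is a power of two, and $M_k=1$ otherwise. Then $\mu_\M=\infty$, although $\liminf q^k\log M_k=0$ and every logarithmically convex minorant of $\M$ is bounded by $1$. So, in contrast with the Denjoy-Carleman theorem, the criterion involves the weights themselves and not their convex regularization.

\begin{thebibliography}{9}

\bibitem{BW}
G.~Behm and A.~Wennman, \emph{Carleman-Sobolev classes for small exponents}, arXiv:1404.3127 (2014).

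\bibitem{HW}
H.~Hedenmalm and A.~Wennman, \emph{A critical topology for $L^p$-Carleman classes with $0<p<1$}, Math. Ann. \textbf{371} (2018), 1803--1844; arXiv:1708.08840.

\bibitem{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{Peetre}
J.~Peetre, \emph{A remark on Sobolev spaces. The case $0<p<1$}, J. Approx. Theory \textbf{13} (1975), 218--228.

\bibitem{W}
A.~Wennman, \emph{Independence of derivatives in Carleman-Sobolev classes for exponents $0<p<1$}, arXiv:1405.2787 (2014).

\end{thebibliography}

\end{document}
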